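\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MoM}{\operatorname{MoM}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lesssimd}{\lesssim_d}

\title{A Max--Min Estimator For Multivariate Convex Regression}
\author{Claude}
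\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work gives a short and elementary proof of the theorem of Kur and Putterman that Lipschitz convex regression in dimension $d$ can be solved at the minimax rate, up to logarithmic factors, in time $n^{O(d)}$. Our estimator is an explicit formula: a maximum over slopes of a minimum over local averages. Its analysis uses only basic convexity and the inequalities of Chebyshev and Chernoff. The power of $\log n$ in the risk bound drops from $3d$ to $4/(d+4)$, and the design distribution need not be known. The companion theorem on bounded convex regression over a polytope follows by a dyadic decomposition.
\end{abstract}

\section{Introduction and Main Results}

We observe $n$ independent copies $(X_1,Y_1),\ldots,(X_n,Y_n)$ of a pair $(X,Y)$ satisfying
\[
Y=f^*(X)+\xi,\qquad \E[\xi\mid X]=0,\qquad \E[\xi^2\mid X]\le\sigma^2 .
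\]
Here $X$ has law $\PP$, whose support is a convex body $\Omega$ in the Euclidean unit ball $B_d\subset\R^d$, and $f^*$ is an unknown member of a class $\cF$. An estimator $\bar f$ is judged by its worst-case risk
\[
\cR_n(\bar f,\cF,\PP):=\sup_{f^*\in\cF}\E\int(\bar f-f^*)^2\,d\PP
\]
and by its runtime, counted in elementary operations on real numbers. Two classes will concern us:
\begin{enumerate}
\item $\cF_L(\Omega)$, the convex $L$-Lipschitz functions on $\Omega$, with no bound on their values;
\item $\cF^\Gamma(P)$, the convex functions from a polytope $\Omega=P$ to $[-\Gamma,\Gamma]$.
\end{enumerate}
The parameters $L,\Gamma,\sigma$ are positive and given. On the design we impose one condition.

\begin{assumption}\label{Ass:One}
$\PP$ has a density $p$ with $\sup_\Omega p\le\kappa\inf_\Omega p$ for some $\kappa<\infty$.
\end{assumption}

For both classes the minimax risk has order $n^{-4/(d+4)}$ \cite{BGS,GW,HW}. The least squares estimator is computable in polynomial time, but for $d\ge5$ its risk has order $n^{-2/d}$, up to logarithms \cite{KGGS}. Its recent sparsified version \cite{SB} has a guarantee of the same order. Least squares over maxima of a limited number of affine functions nearly attains the minimax rate \cite{BGS}, but comes with no polynomial-time algorithm.

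Kur and Putterman \cite{KP} were the first to obtain both properties at once. For $d\ge5$ and a known design with $c(d)\le p\le C(d)$, they gave an estimator for $\cF_L(\Omega)$ with runtime $n^{O(d)}$ and risk $O_d((\sigma+L)^2n^{-4/(d+4)}\log(n)^{3d})$, and sketched the analogous result for $\cF^\Gamma(P)$. Theirs is the only proof we know of. It approximates $f^*$ by means of random polytopes and runs a robust linear regression on every simplex spanned by a random point set. It then estimates the $L_2$ error of each fit using subharmonicity and floating bodies, and merges the fits by a cone program whose analysis needs metric entropy bounds.

We prove both results without any of these steps. Below, $A\lesssimd B$ means that $A\le C(d)B$ for a constant $C(d)$ depending on $d$ alone.

\begin{theorem}\label{Thm:Lip}
Let $d\ge1$ and $n\ge2$, and let Assumption~\ref{Ass:One} hold. There is an estimator $\widehat f_L$, with values in $\cF_L(\Omega)$ and runtime $n^{O(d)}$, such that
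\[
\cR_n(\widehat f_L,\cF_L(\Omega),\PP)\lesssimd\kappa\,(\sigma+L)^2\Big(\frac{\log n}{n}\Big)^{\frac4{d+4}}.
\]
The estimator uses no information about $\PP$ or $\Omega$.
\end{theorem}

\begin{theorem}\label{Thm:Bdd}
Let $d\ge1$ and $n\ge2$, and let Assumption~\ref{Ass:One} hold on a polytope $P\subset B_d$. There is an estimator $\widehat f^{\,\Gamma}$ with runtime $n^{O(d)}$ such that
\[
\cR_n(\widehat f^{\,\Gamma},\cF^\Gamma(P),\PP)\le C(P)\,\kappa^2(\sigma+\Gamma)^2\Big(\frac{\log n}{n}\Big)^{\frac4{d+4}},
\]
where $C(P)$ depends on $P$ alone.
\end{theorem}

Taking $\kappa=C(d)/c(d)$ gives the two theorems of \cite{KP}, with a smaller power of the logarithm.

The idea is to estimate the supporting hyperplanes of $f^*$ one slope at a time. The hyperplane with slope $a$ has intercept $\min_\Omega(f^*-\ip a\cdot)$. Every local average of a function is at least its minimum, so we estimate this intercept by the smallest upper confidence bound among many local averages. The resulting affine function may rise above $f^*$. However, the set where it does so is convex, and so contains a simplex of comparable volume. The average over that simplex limits the squared $L_2$ norm of the overshoot to about $\log(n)/n$. Finally, a maximum of affine functions with bounded slopes is within $O_d(h)$ of the maximum of $O_d(h^{-d/2})$ of them. The total error is therefore of order $h^2+h^{-d/2}\log(n)/n$, and it remains to choose $h$.

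Several ingredients come from earlier work. The idea of running through $n^{O(d)}$ simplices, with a robust estimate on each, is from \cite{KP}. Upper confidence bounds formed by minimizing penalized local averages go back to D\"umbgen \cite{Dum}. They were extended to several variables in \cite{DMS}, with axis-parallel windows and rates under H\"older smoothness. The minimum of a univariate convex function is estimated by local averaging in \cite{CCZ}. Convex envelopes are used for regression in \cite{AFM}, and optimization over affine functions is used for noiseless recovery in \cite{BCD}. In form, our estimator resembles the max--min block estimators of isotonic regression \cite{DZ}. What we add is the overshoot bound (Lemma~\ref{Lem:Slope}), and the observation that the classical approximation lemma (Lemma~\ref{Lem:Approx}) should be applied to the \emph{estimator} rather than to $f^*$.

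Section~\ref{Sec:Proof} proves Theorem~\ref{Thm:Lip}. For completeness, Appendix~\ref{App:Missing} proves the two classical lemmas that it uses. Appendix~\ref{App:Bdd} derives Theorem~\ref{Thm:Bdd}.

\begin{remark}
\begin{enumerate}
\item As in \cite{KP}, the exponent in the runtime grows with $d$, and upper bounds on $\sigma$ and on $L$ or $\Gamma$ are needed. We do not remove the last logarithmic factor, nor do we study adaptation to piecewise affine $f^*$.
\item The output of $\widehat f_L$ is convex and $L$-Lipschitz by construction. The output of $\widehat f^{\,\Gamma}$ is convex on each cell of a partition of $P$, but need not be convex on $P$.
\end{enumerate}
\end{remark}

\section{The Estimator of Theorem~\ref{Thm:Lip}}\label{Sec:Proof}

\subsection{Notation and preliminaries}

We write $t_+=\max\{t,0\}$, $\|\cdot\|$ for the Euclidean norm, and $|A|$ for the cardinality of a finite set $A$. Since the noise has only two moments, our local averages will be medians of means \cite{NY,DLLO}.

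\begin{definition}
Fix an integer $k\ge3$. Given a list $z=(z_1,\ldots,z_m)$ with $m\ge k$, cut it into $k$ consecutive blocks whose lengths differ by at most one, by a fixed rule. Then $\MoM(z)$ is the $\lceil k/2\rceil$-th smallest of the $k$ block means.
\end{definition}

The map $\MoM$ is nondecreasing in each entry and commutes with adding a constant to all entries. Hence
\begin{equation}\label{Eq:Mono}
\min_i w_i+\MoM(z)\le\MoM(w+z)\le\max_i w_i+\MoM(z).
\end{equation}
We need its usual deviation bound in the following form (see \S\ref{App:MoM}).

\begin{lemma}\label{Lem:MoM}
Let $z_1,\ldots,z_m$, $m\ge k$, be independent with mean zero and variance at most $\sigma^2$, and let $\tau=6\sigma\sqrt{k/m}$. Then $\E(|\MoM(z)|-\tau)_+^2\le2^{-k}\tau^2$.
\end{lemma}

We also use Chernoff's bound $\Pr(N\le\E N/2)\le e^{-\E N/8}$ for a binomial variable $N$ \cite[Ch.~4]{MU}, and one standard geometric fact. If $T_0=\conv\{v_0,\ldots,v_d\}$ is a simplex of largest volume in a convex body $K$, then
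\begin{equation}\label{Eq:Simplex}
K\subset\Big\{v_0+\sum_{i=1}^dt_i(v_i-v_0):t\in[-1,1]^d\Big\},\qquad\text{so}\qquad\vol(K)\le2^dd!\,\vol(T_0).
\end{equation}
Indeed, replacing $v_i$ by the point with coordinates $t$ multiplies the volume of the simplex by $|t_i|$.

\subsection{Proof of Theorem~\ref{Thm:Lip}}

We begin with a version of the approximation theorem of Dudley \cite{Dud} and Bronshtein--Ivanov \cite{BI}. Its short proof, in \S\ref{App:Approx}, follows \cite{BGS}.

\begin{lemma}\label{Lem:Approx}
Let $G\subset B_d$ be finite and nonempty, let $\ell_a(x)=\ip ax+c_a$ for $a\in G$, and let $0<h\le1$. There is a set $A\subset G$ with $|A|\le5^dh^{-d/2}$ such that $\max_{a\in G}\ell_a\le\max_{a\in A}\ell_a+dh$ on $B_d$.
\end{lemma}

Dividing the responses by $L$, we may take $L=1$. We may also assume that $n$ exceeds any fixed $n_0(d)$: for smaller $n$, the constant estimator $Y_1$ has risk at most $4+\sigma^2$, which suffices. Set
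\[
h=\Big(\frac{\log n}{n}\Big)^{\frac2{d+4}},\qquad k=\lceil(2d+4)\log_2n\rceil,\qquad G=h\Z^d\cap B_d.
\]
Rounding coordinates toward zero sends each point of $B_d$ to a point of $G$, and moves each coordinate by at most $h$. The grid $G$ supplies both the slopes and the vertices of our averaging windows. The windows are the thickened, possibly degenerate, grid simplices, together with the whole space:
\[
\cS=\big\{\conv\{v_0,\ldots,v_d\}+[-h,h]^d:\ v_0,\ldots,v_d\in G\big\}\cup\{\R^d\}.
\]
For $n\ge n_0(d)$ we have $k\le n$ and $|G|\le(3/h)^d\le n^2$. Hence $|\cS|\le n^{2d+3}\le2^k/n$. Let $n_S$ be the number of $X_i$ in $S$. Call $S\in\cS$ \emph{active} if $n_S\ge k$, and in that case put $\tau_S=6\sigma\sqrt{k/n_S}$. The window $\R^d$ is always active.

\begin{algorithm}[H]
\caption{The max--min estimator (for $L=1$)}\label{Alg}
\begin{algorithmic}
\For{each slope $a\in G$}
\State $U(a,S)\gets\MoM\big((Y_i-\ip a{X_i})_{i:X_i\in S}\big)+\tau_S$ for each active $S\in\cS$
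\State $\widehat c_a\gets\min_{S\text{ active}}U(a,S)$
\EndFor
\State \Return $\widehat f=\max_{a\in G}\ell_a$, where $\ell_a(x)=\ip ax+\widehat c_a$
\end{algorithmic}
\end{algorithm}

The output is convex and $1$-Lipschitz. Testing whether $X_i\in S$ takes $O_d(1)$ operations, so the runtime is $O_d(n|G||\cS|)=O_d(n^{2d+6})$. This is at most $n^{2d+7}$ when $n\ge n_0(d)$.

Randomness enters the analysis through just two quantities. With $M_S=\MoM((\xi_i)_{i:X_i\in S})$, they are
\[
Z=\max_{S\text{ active}}(|M_S|-\tau_S)_+,\qquad V=\max_{S\in\cS}\frac{n\PP(S)}{\max\{n_S,k\}}.
\]
Apply Lemma~\ref{Lem:MoM} conditionally on the $X_i$, and sum over the active windows. Since $\tau_S\le6\sigma$, this gives $\E Z^2\le36\sigma^2|\cS|2^{-k}$. Next, if $V>8$, then some window has $n\PP(S)>8k$ and $n_S\le n\PP(S)/2$. By Chernoff's bound this has probability at most $|\cS|e^{-k}\le1/n$. As $V\le n$ always, we conclude that
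\begin{equation}\label{Eq:ZV}
\E Z^2\le36\sigma^2/n,\qquad\E V\le9.
\end{equation}

The next lemma says that $\ell_a$ is never much too low, and that its overshoot has parametric size. It holds for every realization of the data, and is proved in \S\ref{SubSec:Slope}.

\begin{lemma}\label{Lem:Slope}
For $a\in G$, let $\psi_a=\ell_a-f^*-Z-4\sqrt d\,h$. Then
\[
\text{\rm(i)}\quad\widehat c_a\ge\min_\Omega\,(f^*-\ip a\cdot)-Z,\qquad\qquad
\text{\rm(ii)}\quad\int(\psi_a)_+^2\,d\PP\lesssimd\kappa(1+\sigma)^2\,\frac{Vk}{n}.
\]
\end{lemma}

We first bound $\widehat f$ from below. Let $x$ be an interior point of $\Omega$ and let $u$ be a subgradient of $f^*$ at $x$. Then $u\in B_d$, so there is $a\in G$ with $\|u-a\|\le\sqrt d\,h$. For every $y\in\Omega$,
\[
f^*(y)-\ip ay\ge f^*(x)-\ip ax+\ip{u-a}{y-x}\ge f^*(x)-\ip ax-2\sqrt d\,h.
\]
By (i), therefore, $\widehat f(x)\ge\ell_a(x)\ge f^*(x)-Z-2\sqrt d\,h$.

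For the upper bound, apply Lemma~\ref{Lem:Approx} to the functions $\ell_a$. It gives a data-dependent set $A$ of at most $5^dh^{-d/2}$ slopes with $\widehat f-f^*\le Z+5dh+\max_{a\in A}\psi_a$. The two bounds together show that, almost everywhere on $\Omega$,
\[
(\widehat f-f^*)^2\le3Z^2+75d^2h^2+3\sum_{a\in A}(\psi_a)_+^2 .
\]
Integrating and using (ii),
\[
\int(\widehat f-f^*)^2\,d\PP\lesssimd Z^2+h^2+\kappa(1+\sigma)^2\,h^{-d/2}\,\frac{Vk}{n}.
\]
Our choice of $h$ gives $h^{-d/2}k/n\lesssimd h^2$ and $1/n\le h^2$. Taking expectations and using \eqref{Eq:ZV}, the risk is $\lesssimd\kappa(1+\sigma)^2h^2$, which is the claim of Theorem~\ref{Thm:Lip}. \qed

\subsection{On Lemma~\ref{Lem:Slope}: Estimating one supporting hyperplane}\label{SubSec:Slope}

Fix $a\in G$ and put $g=f^*-\ip a\cdot$. This function is convex and $2$-Lipschitz on $\Omega$, and $Y_i-\ip a{X_i}=g(X_i)+\xi_i$. For an active window we have $|M_S|\le\tau_S+Z$, so \eqref{Eq:Mono} gives
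\[
\min_\Omega g-Z\le U(a,S)\le\max_{S\cap\Omega}g+2\tau_S+Z.
\]
The left inequality proves (i).

For (ii), consider the concave $2$-Lipschitz function $\phi=\widehat c_a-Z-g=\psi_a+4\sqrt d\,h$. The right inequality shows that $\min_{S\cap\Omega}\phi\le2\tau_S$ for every active $S$. Taking $S=\R^d$ and using $\operatorname{diam}\Omega\le2$, we find that $\phi\le12\sigma+4$ on all of $\Omega$. Thus every window that meets $\Omega$, active or not, satisfies
\begin{equation}\label{Eq:Test}
\min_{S\cap\Omega}\phi\le(12\sigma+4)\sqrt{\frac{k}{\max\{n_S,k\}}}.
\end{equation}

It remains to choose a good window. Let $H=\psi_a(x_0)$ be the maximum of $\psi_a$ on $\Omega$. If $H\le0$ there is nothing to prove. Otherwise $K=\{x\in\Omega:\psi_a(x)\ge0\}$ is a convex body. Take a simplex $T_0\subset K$ of largest volume, and let $T=\frac12(x_0+T_0)$. Concavity, \eqref{Eq:Simplex} and Assumption~\ref{Ass:One} give
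\[
\psi_a\ge H/2\ \text{ on }T,\qquad\PP(K)\le4^dd!\,\kappa\,\PP(T).
\]
Rounding the vertices of $T$ to $G$ yields a window $S$ with $T\subset S\subset T+[-2h,2h]^d$. Each $x\in S\cap\Omega$ lies within $2\sqrt d\,h$ of some $y\in T$, so
\[
\phi(x)\ge\phi(y)-4\sqrt d\,h=\psi_a(y)\ge H/2.
\]
The left side of \eqref{Eq:Test} is therefore at least $H/2$, and
\[
\int(\psi_a)_+^2\,d\PP\le H^2\PP(K)\le4^dd!\,\kappa\,H^2\PP(S)\lesssimd\kappa(1+\sigma)^2\frac{k\,\PP(S)}{\max\{n_S,k\}}\le\kappa(1+\sigma)^2\frac{Vk}{n}.
\]
This proves (ii). \qed

\appendix

\section{Proofs of the Classical Lemmas}\label{App:Missing}

\subsection{Proof of Lemma~\ref{Lem:MoM}}\label{App:MoM}

Each block has at least $m/(2k)$ entries, so its mean has variance at most $\tau^2/18$. Let $u\ge1$. If $|\MoM(z)|>u\tau$, then at least $k/2$ block means exceed $u\tau$ in absolute value. By Chebyshev's inequality and independence, this has probability at most $2^k(18u^2)^{-k/2}\le(2u)^{-k}$. Since $k\ge3$,
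\[
\E(|\MoM(z)|-\tau)_+^2\le2^{-k}\tau^2\int_1^\infty2(u-1)u^{-3}\,du=2^{-k}\tau^2,
\]
as required. \qed

\subsection{Proof of Lemma~\ref{Lem:Approx}}\label{App:Approx}

For each $x\in B_d$, choose $a(x)\in G$ maximizing $\ell_a(x)$. Partition $[-2,2]^d$ into at most $(5/\sqrt h)^d$ cubes of side at most $\sqrt h$. For each cube that contains a point of the form $y+a(y)$, select one such $y$ and put $a(y)$ into $A$.

Given $x\in B_d$, let $y$ be the point selected for the cube containing $x+a(x)$. Write $a=a(x)$ and $b=a(y)\in A$. Since $\ell_a(y)\le\ell_b(y)$,
\[
\ell_a(x)-\ell_b(x)\le(\ell_a-\ell_b)(x)-(\ell_a-\ell_b)(y)=\ip{a-b}{x-y}\le\|(x+a)-(y+b)\|^2\le dh,
\]
as required. \qed

\section{Proof of Theorem~\ref{Thm:Bdd}}\label{App:Bdd}

We cut $P$ into cells on which $f^*$ is Lipschitz after an affine change of variables, and apply Theorem~\ref{Thm:Lip} on each cell. Such decompositions are familiar from entropy bounds for convex functions \cite{GS,GW}. Put $\beta=4/(d+4)$, and let $C(P)$ change from line to line.

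\paragraph{The cells.}
Write $P=\{x:u_1(x)\ge0,\ldots,u_m(x)\ge0\}$, where each $u_i$ is affine and nonconstant with $\max_Pu_i=1$. The convex sets
\[
Q_j=\{x:\ 2^{-j_i-1}<u_i(x)\le2^{-j_i}\text{ for }i=1,\ldots,m\},\qquad j\in\{0,1,2,\ldots\}^m,
\]
partition the interior of $P$. We discard those of volume zero. The cell $Q_j$ lies in the intersection of $B_d$ with a slab of width $C(P)2^{-\max_ij_i}$, and $p\le\kappa/\vol(P)$. Hence $\PP(Q_j)\le C(P)\kappa\,2^{-(j_1+\cdots+j_m)/m}$, and
\begin{equation}\label{Eq:Sum}
\sum_j\PP(Q_j)^{1-\beta}\le C(P)\kappa.
\end{equation}

\paragraph{The change of variables.}
Let $Q$ be the closure of a cell. It is a polytope in the interior of $P$. If $x,y,z\in Q$, then $u_i(x+y-z)\ge2\cdot2^{-j_i-1}-2^{-j_i}=0$ for all $i$, so $x+y-z\in P$.

Take a simplex $\conv\{v_0,\ldots,v_d\}\subset Q$ of largest volume. It can be found among the simplices spanned by vertices of $Q$, because volume is a convex function of each $v_i$. Since $x\pm(v_i-v_0)\in P$, every subgradient $w$ of $f^*$ at a point $x\in Q$ satisfies $|\ip w{v_i-v_0}|\le2\Gamma$. So, in the coordinates $t$ of \eqref{Eq:Simplex}, $Q$ lies in $[-1,1]^d$ and $f^*$ is $2\sqrt d\,\Gamma$-Lipschitz on $Q$. In the coordinates $t/\sqrt d$, we have $Q\subset B_d$ and $f^*\in\cF_{2d\Gamma}(Q)$. The conditional law $\PP_Q=\PP(\cdot\mid Q)$ satisfies Assumption~\ref{Ass:One} in these coordinates with the same $\kappa$.

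\paragraph{The estimator.}
Let $n_Q$ be the number of observations in $Q$. If $n_Q\ge2$, define $\widehat f^{\,\Gamma}$ on the cell by applying Theorem~\ref{Thm:Lip} to these observations, in the new coordinates and with $L=2d\Gamma$. Elsewhere set $\widehat f^{\,\Gamma}=0$. At most $n$ cells contain data, and locating an observation or computing a change of variables takes $C(P)$ operations. The runtime is thus $n^{O(d)}$ once $n\ge C(P)$. For smaller $n$, the zero estimator already satisfies the theorem.

\paragraph{The risk.}
Given $n_Q$, the observations in $Q$ are i.i.d.\ from our model with design $\PP_Q$. Theorem~\ref{Thm:Lip}, or the trivial bound $\Gamma^2$ when $n_Q\le1$, gives
\[
\E\Big[\int(\widehat f^{\,\Gamma}-f^*)^2\,d\PP_Q\ \Big|\ n_Q\Big]\lesssimd\kappa(\sigma+\Gamma)^2\Big(\frac{\log n}{n_Q+1}\Big)^\beta.
\]
As $n_Q$ is binomial, $\E(n_Q+1)^{-1}\le(n\PP(Q))^{-1}$. By Jensen's inequality, $\E(n_Q+1)^{-\beta}\le(n\PP(Q))^{-\beta}$. Multiplying by $\PP(Q)$ and summing over the cells, we obtain
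\[
\E\int(\widehat f^{\,\Gamma}-f^*)^2\,d\PP\lesssimd\kappa(\sigma+\Gamma)^2\Big(\frac{\log n}{n}\Big)^\beta\sum_j\PP(Q_j)^{1-\beta},
\]
and \eqref{Eq:Sum} completes the proof. \qed

\end{document}
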